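\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\let\phi=\varphi
\let\epsilon=\varepsilon
\let\p\partial
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{{\Alph{mainthm}}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\thesubsection}{\arabic{subsection}}
\numberwithin{equation}{subsection}

\begin{document}

\title[Cosmic censorship via Morse theory]{Cosmic censorship of smooth structures\\ via Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Chernov and Nemirovski that a
contractible globally hyperbolic spacetime is diffeomorphic to Euclidean space.
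It includes a complete proof of the underlying result of McMillan and Stallings.
Piecewise-linear engulfing and smoothing theory are replaced by a general
position lemma that lowers the index of a smooth handlebody.
In dimension $3+1$, the loop theorem and the Poincar\'e conjecture are used as well.
\end{abstract}

\maketitle

\subsection*{Introduction}
Penrose's strong cosmic censorship hypothesis singles out the globally hyperbolic
spacetimes as the physically reasonable ones. Chernov and Nemirovski~\cite{CN}
found that this causality condition also constrains the smooth structure.
This note gives a simpler proof of their principal result.
Manifolds are smooth, Hausdorff and second countable throughout.

\begin{mainthm}[Chernov--Nemirovski]
\label{main}
A contractible globally hyperbolic spacetime of dimension $n+1$ is diffeomorphic
to $\R^{n+1}$ with its standard smooth structure.
\end{mainthm}

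The proof in~\cite{CN} writes the spacetime as $M\times\R$ by the theorem of
Bernal and S\'anchez~\cite{BS}, and then quotes the fact that
$M\times\R\cong\R^{n+1}$ for every contractible~$M$.
That fact holds nearly all of the difficulty. It is due to
McMillan~\cite{McM,MZ} for $n=3$, given the Poincar\'e conjecture,
and to Stallings~\cite{St} for $n\ge4$; it was brought into Lorentz geometry
by Newman and Clarke~\cite{NC}. See also Luft~\cite{Luft1,Luft2} and,
for a recent account, \cite[Appendix~E]{BCR}. The classical route is to
triangulate $M\times\R$, engulf its compact subsets in PL balls, identify the
union of these balls with PL Euclidean space, and return to the smooth category
by a theorem of Munkres~\cite{Mu}.

Our argument has two steps. Every compact subset of $M$ lies in a handlebody
with handles of index at most $n-2$, and every such handlebody in $M\times\R$
lies in a smooth ball. Both steps use only Morse functions, transversality
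and flows, except that the first needs the loop theorem and the Poincar\'e
conjecture when $n=3$. No triangulation, engulfing theorem, smoothing theory or
fundamental group at infinity appears. The Bernal--S\'anchez theorem is not
needed either.

The ingredients have the following sources. The splitting by a timelike flow is
known, see~\cite{HL,CF}. The first step is McMillan's
theorem~\cite[Theorem~1]{McM} for $n=3$, and a one-dimensional instance of
Stallings' dual skeleton idea for $n\ge4$. The second step is a statement of
engulfing type (for differentiable engulfing, see~\cite{CMY}). We prove it by
following a homotopy only along those tracks that hit a given obstacle. This
device is a relative of the Whitney trick and comes from the work of Hatcher and
Quinn~\cite{HQ} on disjunction of submanifolds. Our contribution is to show
that a simple form of it, Lemma~\ref{Push}, can take the place of the engulfing theorem.
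The other theorem of~\cite{CN}, on products of closed $3$-manifolds with~$\R$,
is a separate result and is not considered here.

\subsection{Globally hyperbolic spacetimes}
Let $X$ be a {\it spacetime}, that is, a connected Lorentz manifold with a time
orientation. Write $x\ll y$ if a future-pointing timelike curve leads from $x$
to~$y$, and $x\le y$ if a future-pointing causal curve does or $x=y$.
The relation $\ll$ is open in $X\times X$~\cite[Lemma~14.3]{ON}.
As in~\cite{CN}, we call $X$ {\it globally hyperbolic\/} if it has no closed
causal curves and all the sets $J(p,q)=\{z\mid p\le z\le q\}$ are compact.

\begin{lem}[cf.~\cite{HL,CF}]
\label{Split}
A globally hyperbolic spacetime $X$ is diffeomorphic to $M\times\R$ for some manifold~$M$.
\end{lem}

\begin{proof}
Take a future-pointing timelike vector field, rescaled so as to be complete.
Its flow $\phi_t$ is a free action of~$\R$, since there are no closed timelike curves.

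Suppose that the action is not proper. Then there are $x_i\to x$ and
$t_i\to+\infty$ with $\phi_{t_i}(x_i)\to y$. Put $p=\phi_{-1}(x)$ and $q=\phi_1(y)$.
For fixed $t\ge0$ and large~$i$,
$$
p\ll x_i\le\phi_t(x_i)\le\phi_{t_i}(x_i)\ll q.
$$
So the forward orbit of $x$ stays in the compact set $J(p,q)$, and
$\phi_{s_j}(x)\to z$ for some $z$ and some $s_j\to+\infty$. Since $z\ll\phi_1(z)$,
we have $\phi_{s_l}(x)\ll\phi_{s_j+1}(x)$ for all large $j$ and~$l$.
If $s_l>s_j+1$, the orbit of $x$ completes this to a closed timelike curve,
a contradiction.

A free proper action makes $X$ a principal $\R$-bundle over the manifold $M=X/\R$.
Averaging local sections with a partition of unity gives a global section,
so the bundle is trivial.
\end{proof}

\subsection{Handlebodies and general position}
We collect here the standard tools to be used.
A subset of an $m$-manifold has {\it dimension\/} $\le d$, or
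{\it codimension\/} $\ge m-d$, if it is covered by countably many smooth images
of manifolds of dimension $\le d$. A set of negative dimension is empty.
The parametric transversality theorem, applied to the covering maps, gives the following.

\begin{itemize}
\item[(T)] Let $F_a:U\to T$ be a smooth family of maps, with $a$ in an open subset
of a Euclidean space, such that $a\mapsto F_a(z)$ is a submersion for each $z\in U$.
If $Z\subset U$ has dimension $\le d$ and $S\subset T$ has codimension $\ge c$,
then $Z\cap F_a^{-1}(S)$ has dimension $\le d-c$ for almost all~$a$.
\end{itemize}

A {\it domain\/} is a compact codimension zero submanifold with smooth boundary
in a connected non-compact manifold. It need not be connected. It is a
{\it $k$-handlebody\/} if it can be built from handles of index $\le k$.
Every domain $W$ carries a Morse function $h$ that equals $i$ at the critical points
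of index $i$ and has $\p W$ as its top level, which is regular. One can choose $h$ without
critical points of index $\dim W$ and, on a $k$-handlebody, one can choose it with all indices
$\le k$~\cite[Theorems~4.8 and~8.1]{Mi}. The set $W_k=\{h\le k+\frac12\}$ is a $k$-handlebody.

Extend $-\nabla h$ to a compactly supported vector field on the ambient manifold,
and let $\psi_t$ be its flow. We use two consequences of the fact that an orbit
staying in $W$ converges to a critical point.

\begin{itemize}
\item[(H1)] Let all indices be $\le k$. The {\it spine\/}
$P=\bigcap_{t\ge0}\psi_t(W)$ is the union of the descending manifolds.
It is compact and has dimension $\le k$, and $\psi_t$ moves $W$ into any given
neighbourhood of $P$ for large~$t$. For $k\ge1$ we have $P=Y\cup D$, where
$Y=P\cap W_{k-1}$ and $D$ is a finite disjoint union of closed $k$-discs with $Y\cap D=\p D$.
\item[(H2)] For $k\ge 1$, let $L_k\subset W$ be the set of points whose forward orbits never enter
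$\Int W_{k-1}$. This is the union of the ascending manifolds of the critical points of index $\ge k$.
It is compact and has codimension $\ge k$, and $\psi_t$ moves any given compact
subset of $W\setminus L_k$ into $\Int W_{k-1}$ for large~$t$.
\end{itemize}

We also need the {\it disc theorem\/}~\cite{Pa}: two orientation preserving embeddings
of the closed $m$-ball into a connected oriented $m$-manifold without boundary differ by a
compactly supported diffeomorphism. The last tool goes back to Whitney.

\begin{lem}
\label{Arcs}
Let $W$ be a manifold with boundary, $\dim W\ge4$, and let $A$ be a finite disjoint union of
neatly embedded arcs with ends on~$\p W$. Suppose that each arc is homotopic,
with fixed ends, to a path in an open set $O\subset W$. Then a diffeomorphism
with compact support in $\Int W$ takes $A$ into~$O$.
\end{lem}

\begin{proof}
Make the homotopy of $A$ smooth, stationary near $\p A$, and disjoint from $\p W$ elsewhere.
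Since $2\cdot1+1<\dim W$, a generic such homotopy consists of embeddings.
Now apply the isotopy extension theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Lemma~\ref{Split}, the spacetime is $X=M\times\R$ with $M$ a contractible $n$-manifold.
For $n\le2$, the classification of curves and surfaces gives $M\cong\R^n$, so let $n\ge3$.
Note that $M$ is non-compact, because $H_n(M;\Z/2)=0$.

Call a compact subset of a manifold {\it small\/} if it lies in the interior of a
smoothly embedded closed ball of full dimension. The two steps mentioned in the
introduction are as follows. They are proved in \S\ref{ProofOne} and \S\ref{ProofTwo}.

\begin{prop}
\label{One}
Every compact subset of a contractible $n$-manifold, $n\ge3$, lies in the interior
of an $(n-2)$-handlebody.
\end{prop}

\begin{prop}
\label{Two}
In a contractible $m$-manifold, $m\ge4$, every $k$-handlebody with $k\le m-3$ is small.
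\end{prop}

Let $C\subset X$ be compact. Its projection to $M$ lies in the interior of an
$(n-2)$-handlebody~$N$. Let $h$ be a Morse function on $N$ as above, with indices $\le n-2$ and maximum~$c$.
For small $\epsilon>0$, the domain
$$
\{(x,t)\in N\times\R\mid h(x)+\epsilon t^2\le c\}
$$
contains~$C$. The function $h(x)+\epsilon t^2$ has the same indices as~$h$,
so this domain is an $(n-2)$-handlebody. By Proposition~\ref{Two} with $m=n+1$, the set $C$ is small.

Thus $X$ is exhausted by closed balls $B_i$ with $B_i\subset\Int B_{i+1}$.
We conclude by the argument of Brown and Stallings (cf.~\cite[Lemma~3]{Mi2}).
Orient $X$, and let $R_i\subset\R^{n+1}$ be the closed ball of radius $i$ about the origin.
Suppose that $g_i:R_i\to B_i$ and $g:R_{i+1}\to B_{i+1}$ are orientation preserving
diffeomorphisms. By the disc theorem, $g|_{R_i}$ and $g_i$ differ by a compactly supported
diffeomorphism of $\Int B_{i+1}$. Composing $g$ with it, we get a diffeomorphism
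$g_{i+1}:R_{i+1}\to B_{i+1}$ that extends~$g_i$. The maps obtained inductively in this way
fit together to a diffeomorphism $\R^{n+1}\to X$.
\qed

\subsection{Proof of Proposition~\ref{One}}
\label{ProofOne}
Let $M$ be the manifold and $K$ the compact set. Since $H_{n-1}(M;\Z/2)=0$, every closed
connected hypersurface in $M$ bounds a connected domain. Moreover,
\begin{itemize}
\item[($*$)] every connected domain $N\subset M$ lies in a domain $\Omega$ bounded by
a single component of~$\p N$.
\end{itemize}
Indeed, otherwise the domains bounded by the components of $\p N$ would all lie on the
outer side of~$N$. Their union with $N$ would then be both open and compact, which is impossible.
We now distinguish two cases.

\smallskip
\noindent
1. $n\ge4$.

\smallskip
\noindent
By ($*$), we have $K\subset\Int\Omega$ for a domain $\Omega$ with connected boundary.
Choose a domain $W$ with $\Omega\subset\Int W$, so large that $\Omega$ is null-homotopic in~$W$.
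Take a Morse function on $W$ without critical points of index~$n$.
Then $L=L_{n-1}$ is a finite disjoint union of neatly embedded arcs with ends on~$\p W$.

Any path in $\Omega$ with ends on $\p\Omega$ is homotopic in~$W$, with fixed ends, to a path
in $\p\Omega$. This is because $\p\Omega$ is connected and loops in $\Omega$ contract in~$W$.
Hence each arc of~$L$, once made transverse to $\p\Omega$, can be homotoped off $K$ with fixed ends.
By Lemma~\ref{Arcs}, a diffeomorphism $\theta$ of $M$ supported in $\Int W$ takes $L$ off~$K$.
So $\theta^{-1}(K)\subset W\setminus L$. By (H2), the set $K$ lies in the interior of the
$(n-2)$-handlebody $\theta\psi_{-t}(W_{n-2})$ for large~$t$.

\smallskip
\noindent
2. $n=3$ (cf.~\cite[Theorem~1]{McM}).

\smallskip
\noindent
We show that every domain $N\subset M$ lies in the interior of a $1$-handlebody.
The proof is by induction on the sum $c(N)$ of the squared genera of the components of~$\p N$.

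Let $c(N)=0$. By ($*$), each component of $N$ lies in a domain $\Omega$ bounded by a sphere
from~$\p N$. By van Kampen's theorem, $\Omega$ is simply connected. Capping it off with a ball
gives a closed simply connected $3$-manifold, which is diffeomorphic to $S^3$ by
Perelman's theorem~\cite{Pe}. So $\Omega$ is a ball by the disc theorem.
These balls have disjoint boundaries and $M$ is non-compact, so any two of them are nested or disjoint.
The maximal ones, slightly enlarged, form the required handlebody.

Let $c(N)>0$. Then the fundamental group of some component of $\p N$ does not inject into
$\pi_1(M)=1$. In this situation the loop theorem~\cite[Corollary~3.3]{Ha} provides an embedded
disc that meets $\p N$ exactly along its boundary, a curve essential in~$\p N$.
Surgery of $\p N$ along the disc lowers~$c$: it either lowers a genus by one or splits it
into two positive summands.

If the disc lies outside $N$, add it to $N$ as a $2$-handle and apply the induction hypothesis.
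If it lies inside, then $N$ is obtained from a domain $N'$ with $c(N')<c(N)$ by attaching a
$1$-handle with core~$\alpha$. By induction, $N'\subset\Int H$ for a $1$-handlebody~$H$.
We may assume that $\p H$ is transverse to~$\alpha$. Attach thin $1$-handles to $H$ along the
subarcs of $\alpha$ outside~$H$. The result is a $1$-handlebody $H'$ whose interior contains
$N'\cup\alpha$. A diffeomorphism of $M$ that makes the handle of $N$ thin enough moves $N$
into $\Int H'$, and the preimage of $H'$ is the required handlebody.
\qed

\begin{rem}[Where $3$-manifold theory enters]
The loop theorem and Perelman's theorem have each been used once, in case~2,
and will not be used again. The proof in~\cite{CN} depends on both of them through~\cite{McM}.
\end{rem}

\subsection{Proof of Proposition~\ref{Two}}
\label{ProofTwo}
The following lemma turns a homotopy off an obstacle into a diffeomorphism. Put $I=[0,1]$.

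\begin{lem}
\label{Push}
Let $X$ be an $m$-manifold without boundary, $2\le k\le m-3$, and let $L\subset X$ be a closed
set of codimension $\ge k$. Let $P=Y\cup D\subset X$ have dimension $\le k$, where $Y$ is compact,
$D$ is a finite disjoint union of smooth closed $k$-discs, and $Y\cap D\subset\p D$.
Suppose that $f:D\times I\to X$ is a homotopy with $f(x,0)=x$ and
\begin{equation}
\label{Off}
\bigl(Y\cup f(\p D\times I)\cup f(D\times\{1\})\bigr)\cap L=\varnothing.
\end{equation}
Then a compactly supported diffeomorphism of $X$ takes $P$ off~$L$.
\end{lem}

\begin{proof}
Call the path $t\mapsto f(x,t)$ the {\it track\/} of $x$, and let $G\subset D$ be the compact
set of points whose tracks meet~$L$. We first arrange that
\begin{itemize}
\item[($**$)] $f$ is injective on $G\times I$, the differential of $f$ is injective at every
point of $G\times I$, and $f(G\times(0,1])$ misses~$P$.
\end{itemize}
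Condition~\eqref{Off} survives the small perturbations made below. We may assume that $f$ is smooth.
Since discs have trivial normal bundles, we may also assume that $\p f/\p t$ is nowhere tangent to $D$
at $t=0$, so that $df$ is injective along $D\times\{0\}$.
Embed $X$ in some $\R^d$, let $\rho$ be the retraction of a tubular neighbourhood onto~$X$,
and identify $D$ with a union of round discs in~$\R^k$.

\smallskip
\noindent
{\it Perturbing $f$.}
Consider the maps $\rho\bigl(f(x,t)+t\,a(x,t)\bigr)$, where $a:\R^{k+1}\to\R^d$ is a small affine map.
Their $1$-jet at a point of $Q=D\times(0,1]$ depends submersively on~$a$, and so does the pair of their values
at two distinct points of~$Q$. Both $P$ and the set of non-injective linear maps $\R^{k+1}\to\R^m$
have codimension $\ge m-k\ge3$. By (T), we can therefore replace $f$ by one of these maps so that:
\begin{itemize}
\item[a)] the set $\Sigma$ of those $x\in D$ for which, at some $t>0$, either $f(x,t)\in P$ or
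$df$ is not injective at $(x,t)$, has dimension $\le(k+1)-3=k-2$;
\item[b)] the set $\Delta$ of pairs of distinct points $z,z'\in Q$ with $f(z)=f(z')$ has
dimension $\le 2k+2-m\le k-1$;
\item[c)] $\Delta$ contains no pair of the form $((x,t),(x,t'))$, since such pairs depend on
only $k+2<m$ parameters.
\end{itemize}

\smallskip
\noindent
{\it Perturbing $L$.}
Keep $f$ fixed from now on, and put
\begin{align*}
Z&=f(\Sigma\times I)\cup\{f(z)\mid(z,z')\in\Delta\},\\
E&=\{(f(x,s),f(x',s'))\mid((x,t),(x',t'))\in\Delta,\ s,s'\in I\}.
\end{align*}
Then $Z\subset X$ has dimension $\le k-1$. The set $E\subset X\times X$ has dimension
$\le2k+4-m$, which is less than $2k$ because $m\ge5$.

Let $\beta$ be a compactly supported function on $X$ equal to $1$ near $f(D\times I)$.
For a small affine map $b:\R^d\to\R^d$, the formula $\theta_b(y)=\rho(y+\beta(y)b(y))$
defines a compactly supported diffeomorphism of~$X$. Its values at one point, or at two distinct points,
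near $f(D\times I)$ depend submersively on~$b$. Now $L$ has codimension $\ge k$ and $L\times L$ has
codimension $\ge2k$. It is enough to prove the lemma for $\theta_b^{-1}(L)$ in place of~$L$,
so by (T) we may assume that
\begin{equation}
\label{Generic}
Z\cap L=\varnothing,\qquad E\cap(L\times L)\subset\{(y,y)\mid y\in X\}.
\end{equation}

Let us verify ($**$) for the resulting set~$G$. By~\eqref{Generic}, $G$ misses~$\Sigma$, which gives the second and third
assertions. It also follows that two distinct points of $G\times I$ with the same image must both lie
in~$Q$, and hence form a pair in~$\Delta$. Suppose that $(x,t),(x',t')$ are two such points.
Then $x\ne x'$ by~c). Choose points $y=f(x,s)$ and $y'=f(x',s')$ in~$L$. We have $(y,y')\in E$,
so $y=y'$ by~\eqref{Generic}. But then $(x,s),(x',s')$ also form a pair in~$\Delta$.
Hence $y\in Z\cap L$, a contradiction.

\smallskip
\noindent
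{\it Pushing along the tracks.}
By~\eqref{Off}, $G\subset\Int D$. By ($**$) and compactness, $f$ embeds $V\times I$ for some open
neighbourhood $V\subset\Int D$ of~$G$. Moreover, $f(G\times I)$ misses the compact set $P\setminus V$.
Choose a smooth function $\lambda:D\to I$ that equals $1$ on $G$ and is supported in~$V$,
so close to $G$ that $f(\supp\lambda\times I)$ still misses $P\setminus V$.

The vector field $f_*(\lambda\,\p/\p t)$ along the submanifold $f(V\times I)$ extends to a compactly
supported vector field on $X$ that vanishes on $P\setminus V$. The time one map of its flow fixes $Y$ and
sends each $x\in D$ to $f(x,\lambda(x))$. If $x\in G$, this point is $f(x,1)$, which is not in~$L$.
If $x\notin G$, it lies on a track that misses $L$ altogether. So the image of $P$ misses~$L$.
\end{proof}

We now prove Proposition~\ref{Two} by induction on~$k$. Let $N$ be a $k$-handlebody in a contractible
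$m$-manifold~$X$. Smallness is preserved by diffeomorphisms of $X$, so by (H1) it suffices to show that
the spine $P$ of $N$ is small. For $k=0$, the spine is a finite set and can be moved into any ball.
For $k\ge1$, write $P=Y\cup D$ as in~(H1). By induction, $Y\subset N_{k-1}\subset\Int B$ for a closed ball~$B$.

\smallskip
\noindent
1. $k=1$.

\smallskip
\noindent
Here $N_0$ is a disjoint union of balls. Therefore $X\setminus\Int N_0$ is simply connected, and its open
subset $\Int B\setminus\Int N_0$ is connected and contains the ends of the arcs~$D$.
By Lemma~\ref{Arcs}, a diffeomorphism of $X$ fixing $N_0$ takes $D$ into $\Int B$. Hence $P$ is small.

\smallskip
\noindent
2. $2\le k\le m-3$.

\smallskip
\noindent
Since $X$ and $\Int B$ are contractible, there is a homotopy $f$ of $D$, fixed on $\p D$, that ends in $\Int B$.
Choose a domain $W$ whose interior contains $B$ and $f(D\times I)$. Choose a Morse function on $W$,
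and let $L=L_k$ be the set from~(H2). It is closed and nowhere dense, so a diffeomorphism supported in
$\Int W$ shrinks $B$ into the complement of~$L$. Applying it to $P$ and~$f$, we obtain~\eqref{Off}.

By Lemma~\ref{Push} for the manifold $\Int W$, a diffeomorphism of $X$ takes $P$ into $W\setminus L$.
By~(H2), a further diffeomorphism takes it into the $(k-1)$-handlebody $W_{k-1}$, which is small by induction.
Hence $P$ is small. This proves Proposition~\ref{Two}, and with it Theorem~\ref{main}.
\qed

\begin{rem}[Comparison with engulfing]
An engulfing argument follows the whole homotopy, so the tracks through its singularities
have to be engulfed beforehand by a subsidiary induction.
In Lemma~\ref{Push} those tracks are never followed. Only the tracks that meet $L$ matter.
Generically they form a one-parameter family, and the surface they sweep out is embedded once $m\ge5$.
\end{rem}

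\end{document}
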